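\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{hyperref, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{How stable is a microcanonical ensemble?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

In an exact microcanonical ensemble of a spin chain, the worst-case growth of entanglement is $\Theta(\sqrt{t\log t})$. With energy tails $e^{-x^\gamma}$, it is $\Theta(t^{\gamma/(2\gamma-2)}\sqrt{\log t})$ for $\gamma>2$ and $\Theta(t)$ for $\gamma\le2$.

\end{abstract}

\section{Introduction}

Consider an open chain of $n$ spins of local dimension $d=\Theta(1)$, governed by a Hamiltonian $H=\sum_jH_j$ in which $H_j$ couples the spins $j,j+1$ and has norm $O(1)$. Let $P(E,x)$ be the spectral projector of $H$ for the interval $[E-x,E+x]$. We fix a cut of the chain. The bond dimension of a vector or an operator is its Schmidt rank across this cut. States are normalized, and logarithms are natural.

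We classify initial states by how fast their energy distribution decays.

\begin{definition} [microcanonical ensemble with tail exponent $\gamma$]
Given an energy $E$ and positive constants $K,\Delta,\gamma$, let
\begin{equation}
APX_\gamma=\{\psi:\|\psi-P(E,x)\psi\|^2\le Ke^{-(x/\Delta)^\gamma},\ \forall x\ge0\}.
\end{equation}
The exact ensemble is $APX_\infty=EXT=\{\psi:\psi=P(E,\Delta)\psi\}$.
\end{definition}

\begin{definition} [entanglement entropy]
Let $\rho$ be the reduced density matrix of $\psi$ on the left of the cut. The von Neumann and Renyi entanglement entropies are
\begin{equation}
S(\psi)=-\tr(\rho\log\rho),\quad R_\alpha(\psi)=(1-\alpha)^{-1}\log\tr\rho^\alpha,\quad0<\alpha<1.
\end{equation}
\end{definition}

\begin{remark}
We always have $S\le R_\alpha$, so we state upper bounds for $R_\alpha$ and lower bounds for $S$. Constants hidden in asymptotic notation may depend on $d,K,\Delta,\gamma,\alpha$ and the bound on $\|H_j\|$, but on nothing else.
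\end{remark}

For an arbitrary initial state, $S$ grows at most linearly in time \cite{AMV13}. Huang \cite{Hua17} showed that a state in $EXT$ of bond dimension $D_0$ obeys the stronger bound $\log D_0+O(\sqrt t\poly\log t)$, and that the exponent $1/2$ is optimal. He also observed that an example of Eisler and Peschel \cite{EP12}, in which the growth is linear, belongs to $APX_1$. In this sense the ensemble is unstable. Two questions remain. Is the polylogarithmic factor an artifact of the proof? How much leakage out of the energy window can be tolerated before linear growth returns? More recent work determines, up to logarithms, the bond dimension needed to approximate the whole propagator \cite{MKVK26}, and relates entanglement to spreading in Krylov space \cite{CMS26}. To our knowledge, neither question has been answered.

We answer both, up to constant factors. For $2\le\gamma\le\infty$, define
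\begin{equation}
z_\gamma=\frac{\gamma}{2\gamma-2},\quad z_\infty=\frac12.
\end{equation}

\begin{theorem} \label{upper}
Let $2<\gamma\le\infty$. If $\psi_0\in APX_\gamma$ has bond dimension $D_0$, then
\begin{equation}
R_\alpha(e^{-iHt}\psi_0)\le\log D_0+O\big(t^{z_\gamma}\sqrt{\log t}\big),\quad\forall t\ge2.
\end{equation}
\end{theorem}

\begin{theorem} \label{lower}
Let $2<\gamma\le\infty$. There are constants $d,K,\Delta$ with the following property. For every sufficiently large $t$, there exist a chain, a Hamiltonian $H$, and a state $\psi_0\in APX_\gamma$ of bond dimension $D_0$ such that
\begin{equation}
S(e^{-iHt}\psi_0)\ge\log D_0+\Omega\big(t^{z_\gamma}\sqrt{\log t}\big).
\end{equation}
For $\gamma=\infty$, we can take $D_0=1$.
\end{theorem}

As in the tightness example of Ref. \cite{Hua17}, the Hamiltonian in Theorem \ref{lower} is adapted to the time at which the entropy is evaluated. We do not show that one Hamiltonian attains the factor $\sqrt{\log t}$ at all times. The exponent $z_\gamma$, however, is attained by one Hamiltonian and a product state for every finite $\gamma\ge2$.

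\begin{proposition} \label{fixed}
Let $2\le\gamma<\infty$. There are a Hamiltonian $H_\gamma$ with $d=4$, whose terms depend on neither $n$ nor $t$, and a product state $\phi_0\in APX_\gamma$ such that $S(e^{-iH_\gamma t}\phi_0)=\Omega(t^{z_\gamma})$ across the middle cut, whenever $t$ and $n/t^{z_\gamma}$ exceed certain constants.
\end{proposition}

Since $z_2=1$ and $APX_2\subseteq APX_\gamma$ for $\gamma\le2$ (after adjusting $K$), these results and the linear bound \cite{AMV13} cover every tail exponent. For suitable constants $d,K,\Delta$,
\begin{equation}
\sup_{n,\,H,\,\psi_0\in APX_\gamma}\big(S(e^{-iHt}\psi_0)-\log D_0\big)=
\begin{cases}
\Theta(t), & 0<\gamma\le2,\\
\Theta\big(t^{\gamma/(2\gamma-2)}\sqrt{\log t}\big), & 2<\gamma<\infty,\\
\Theta\big(\sqrt{t\log t}\big), & \gamma=\infty.
\end{cases}
\end{equation}
Thus the logarithm cannot be removed, and Gaussian tails are the threshold for sublinear growth.

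\section{Proof of Theorem \ref{upper}}

We follow the polynomial approximation strategy of Ref. \cite{Hua17}. It rests on Lemma 4.2 of Arad, Kitaev, Landau, and Vazirani \cite{AKLV13}, which gives bond dimension $e^{O(\sqrt g\log g)}$ for a polynomial of degree $g$ in $H$. We need a version with the correct power of the logarithm. The idea of assigning each monomial to a bond that it rarely crosses is theirs. Cut-count decompositions of this kind, with applications to powers of $H$, are developed in Ref. \cite{MKVK26}. We include a direct proof.

\begin{lemma} \label{rank}
If $p$ is a polynomial of degree at most $g\ge2$, then $p(H)$ has bond dimension $e^{O(\sqrt{g\log g})}$.
\end{lemma}

\begin{proof}
Relabel the bonds so that the cut is bond $0$ and $H_j$ acts across bond $j$. Let $s=\lceil\sqrt{g\log g}\rceil$ and $k=\lfloor g/s\rfloor$. If there are fewer than $s$ spins on the right of the cut, the bound $d^{2s}$ is trivial. Otherwise, expand a power of $H$ of degree at most $g$ into words in the letters $H_i$. For each word there is a smallest $j\in\{0,\ldots,s-1\}$ such that $H_j$ occurs $l\le k$ times.

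Fix $j$ and $l$. The occurrences of $H_j$ divide a word into $l+1$ blocks. Call $H_i$ a left letter if $i<j$ and a right letter if $i>j$. Fix the numbers of left and right letters in every block, for which there are at most $(g+1)^{2l+2}$ choices. Write $H_j$ as a sum of $d^2$ product operators, and fix one of them for each occurrence.

Left letters commute with right letters, and the number of ways to interleave them depends only on the numbers just fixed. The minimality of $j$ is a condition on the left letters alone. Hence the sum over all remaining choices is a product operator across bond $j$, and has Schmidt rank at most $d^{2j}$ across bond $0$. Summing over the fixed data and the powers of $H$ gives the bound
\begin{equation}
(g+1)\,s\,(k+1)\,(g+1)^{2k+2}d^{2k+2s}=e^{O(\sqrt{g\log g})}.\qedhere
\end{equation}
\end{proof}

Shift $H$ so that $E=0$. For finite $\gamma$ and integer $g\ge1$,
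\begin{equation}
\|H^g\psi_0\|^2=\int_0^\infty2gx^{2g-1}\|\psi_0-P(0,x)\psi_0\|^2\,dx\le K\Delta^{2g}\,\Gamma(1+2g/\gamma).
\end{equation}
Thus $\|H^g\psi_0\|\le(Cg^{1/\gamma})^g$ for a constant $C$, and this also holds for $\gamma=\infty$. For real $y$, the Taylor series of $e^{-iy}$ truncated before order $g$ has error at most $|y|^g/g!$. Therefore,
\begin{equation} \label{taylor}
\left\|e^{-iHt}\psi_0-\sum_{k<g}\frac{(-iHt)^k}{k!}\psi_0\right\|\le\left(\frac{eCt}{g^{1-1/\gamma}}\right)^g\le e^{-g},\quad\forall g\ge g_0,
\end{equation}
where $g_0=\Theta(t^{2z_\gamma})$. (The same power of $t$ is familiar from Krylov chains whose Lanczos coefficients grow as $g^{1/\gamma}$ \cite{PCA+19}.)

By Lemma \ref{rank}, the truncated series has bond dimension at most $D_g:=D_0\lceil e^{C'\sqrt{g\log g}}\rceil$ for a constant $C'$. Let $\rho$ be the reduced density matrix of $e^{-iHt}\psi_0$. By (\ref{taylor}) and the Eckart--Young theorem, the eigenvalues of $\rho$ other than the largest $D_g$ sum to at most $e^{-2g}$. Grouping the eigenvalues accordingly and using the concavity of $y^\alpha$,
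\begin{equation}
\tr\rho^\alpha\le D_{g_0}^{1-\alpha}+\sum_{g\ge g_0}D_{g+1}^{1-\alpha}e^{-2\alpha g}=D_{g_0}^{1-\alpha}+O(D_0^{1-\alpha}).
\end{equation}
Hence $R_\alpha\le\log D_0+O(\sqrt{g_0\log g_0})$, which is the claimed bound.

\section{Proof of Theorem \ref{lower}}

A particle shuttling across the cut can create entanglement at bounded energy. If it carries one qubit per trip, then $\ell$ ebits take $\ell$ trips of length $\ell$, and the growth is only $\sqrt t$. We obtain $\Theta(\log\ell)$ ebits per trip as follows. On the left, the particle switches on an energy proportional to an integer $a$. On the right, it is delayed by a time proportional to an integer $b$. The extra dynamical phase is proportional to $ab$, and this entangles two registers of $\Theta(\log\ell)$ qubits each. For finite $\gamma$, we run many particles at once and filter the initial state in energy.

The construction uses Feynman's clock \cite{Fey85} and the idea that timing carries information \cite{AV96}. Shuttling particles were used to entangle ground states in Ref. \cite{Ira10}. Local clocks driven by their own momenta appear in Ref. \cite{MYE+25}, where the local dimension is not constant.

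Let $q$ be a large integer, and set
\begin{equation}
M=2^q,\quad\ell=M^3,\quad N=\lfloor\ell/q\rfloor,\quad m=\big\lceil(\ell^2/q)^{1/(\gamma-2)}\big\rceil,\quad D=M^{mN},
\end{equation}
so that $m=1$ for $\gamma=\infty$.

\begin{lemma} \label{machine}
There are a nearest-neighbor Hamiltonian $H$ with $d=O(1)$ and terms of norm $O(1)$, an integer $T=\Theta(m\ell N)$, a projector $\Pi$ commuting with $H$, and states $\phi=\Pi\phi$ and $\Xi$ such that
\begin{enumerate}
\item $\|H\Pi\|=O(m)$, and $\Pi$ has bond dimension at most $m+1$;
\item $\phi$ has bond dimension $1$, and $\Xi$ has $D$ Schmidt coefficients equal to $D^{-1/2}$;
\item $\|e^{-iHT}\phi-\Xi\|\le(mT)^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The track.} We build a directed graph. Each vertex is a three-level system, which is either empty or holds a particle carrying a bit. To an edge $e$ we associate the operator $u_e$ that moves a particle along $e$; it gives zero if the initial vertex is empty or the final vertex is occupied. A plain edge leaves the bit unchanged. A $c$-edge does the same, but gives zero unless the bit is $c$. A swap edge has a qubit of its own, called a cell, and exchanges the bit with the content of the cell.

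A \emph{queue} of length $k$ is a path of $k$ swap edges. Its first $k$ visitors leave with the initial contents of the cells, and each later visitor leaves with the bit brought in $k$ visits earlier. A \emph{fork} $(k_0,k_1)$ consists of two paths with common endpoints, where the path $c\in\{0,1\}$ is made of $k_c$ $c$-edges. A \emph{ramp} is a path of $M$ plain edges. Queues of lengths $mN$, $m$, and $m(N+1)$ are called a source, a buffer, and a sink, respectively. For $j=0,\ldots,q-1$, let $\delta_j=2^jM$, and define two modules by concatenation:
\begin{align*}
\text{left module }j:&\quad\text{source, ramp, buffer, ramp, sink};\\
\text{right module }j:&\quad\text{source, fork }(\delta_j,2\delta_j),\text{ buffer, fork }(2\delta_j,\delta_j),\text{ sink}.
\end{align*}
The track is a ring. It consists of a starting path of $(m+1)\ell$ plain edges, the $q$ left modules, the $q$ right modules, and a plain return path. Lay the first three parts along the chain from left to right, with the cut between the left and right modules, and run the return path back alongside them. This takes $O(m\ell)$ sites, with $O(1)$ vertices and cells per site, and with every edge and its cell confined to two adjacent sites. A particle with a given bit has at most one usable edge into, and one out of, any vertex. Its motion is therefore deterministic and reversible.

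\emph{The classical motion.} Place particle $h=1,\ldots,m$, with bit $0$, at distance $h\ell$ along the starting path. Fill the sources with arbitrary bits and all other cells with $0$. For $1\le r\le N$, let $a_{h,r}\in\{0,\ldots,M-1\}$ be the integer whose $j$th binary digit is the bit that particle $h$ takes from the source of left module $j$ in its $r$th lap. Define $b_{h,r}$ in the same way on the right. The arrays $a$ and $b$ encode the initial contents of the sources, and each has $D$ possible values. Set $a_{h,r}=b_{h,r}=0$ for $r=0$ and $r=N+1$.

Suppose the particles keep their cyclic order. In lap $r\le N+1$, particle $h$ then enters each module with bit $0$. It passes the first ramp (fork) with a digit of $a_{h,r}$ ($b_{h,r}$), passes the second with the same digit of $a_{h,r-1}$ ($b_{h,r-1}$), and leaves the sink with bit $0$. The lap takes
\begin{equation} \label{lap}
\Lambda+M(b_{h,r}-b_{h,r-1})
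\end{equation}
steps, where $\Lambda=\Theta(m\ell)$ is independent of $a,b,h,r$. The delays telescope, so that a particle is never more than $O(M^2)$ steps off the schedule it would follow for $b=0$. After exactly $T:=(N+1)\Lambda$ steps, each particle is back at its initial vertex with bit $0$. When all have returned, the sources and buffers contain only zeros, and the left and right sinks store $a$ and $b$.

Let $\tau=(\tau_1,\ldots,\tau_m)$ list the numbers of steps taken by the particles. We only consider $\tau$ such that $\max_h|\tau_h-s|\le2M$ for some integer $s\in[0,T]$. By induction on $s$, the particles then stay at least $\ell-O(M^2)$ edges apart. In particular, they do keep their order, and the moves of different particles commute. Thus $a,b,\tau$ determine a basis state $|a,b,\tau\rangle$. For fixed $s$ these states are orthonormal: moving every particle back by $s$ steps gives a configuration from which $a,b,\tau$ can be read off.

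\emph{The Hamiltonian.} Let $\nu$ be a constant integer to be chosen. Let $c_1,\ldots,c_\nu$ be the real solution of the Vandermonde system $2\sum_kc_kk=1$ and $\sum_kc_kk^{2j-1}=0$ for $2\le j\le\nu$. By Taylor's theorem, every smooth function $f$ satisfies
\begin{equation} \label{difference}
\sum_{k=1}^\nu c_k\big(f(y+k)-f(y-k)\big)=f'(y)+O\big(\sup|f^{(2\nu+1)}|\big).
\end{equation}
Define
\begin{equation}
H=i\sum_{k=1}^\nu c_k(U_k-U_k^\dagger)+V,\quad U_k=\sum_{e_1,\ldots,e_k}u_{e_k}\cdots u_{e_1},
\end{equation}
where the last sum is over directed paths of $k$ edges. Note that $U_k$ maps $|a,b,\tau\rangle$ to the sum over $h$ of the states in which $\tau_h$ is increased by $k$, and $U_k^\dagger$ does the same with $\tau_h$ decreased by $k$.

The potential $V$ is diagonal and on-site. Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi(y)=0$ for $y\le0$ and $\chi(y)+\chi(1-y)=1$. Let $\epsilon_j=2\pi2^j/M^2$. In the buffer of left module $j$, every bit $1$ has energy $\epsilon_j$, whether it is in a cell or on a particle. A particle with bit $1$ at distance $k$ along the first (second) ramp of this module has energy $\epsilon_j\chi(k/M)$ ($\epsilon_j\chi(1-k/M)$). These prescriptions agree at shared vertices, which are counted once. All other energies vanish.

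After grouping $\nu$ consecutive sites into one spin (respecting the cut), $H$ is nearest-neighbor with $d=O(1)$. Let $\Pi$ project onto the sector with $m$ particles. Splitting according to the number of particles on the left shows that its bond dimension is at most $m+1$. In this sector, $U_k$ has nonnegative entries with row and column sums at most $m$, and $\|V\Pi\|=O(m/M)$. This proves item 1.

A move changes $V$ only on a ramp, and by an amount determined by the bit of the moving particle. Hence
\begin{equation}
V|a,b,\tau\rangle=\sum_{h=1}^mv_h(\tau_h)|a,b,\tau\rangle,
\end{equation}
where $v_h$, which depends on $a,b$, is the net change caused by particle $h$. The two ramps of left module $j$ in lap $r$ change $v_h$ by $\epsilon_j$ times the difference of the $j$th digits of $a_{h,r}$ and $a_{h,r-1}$. Therefore $v_h=2\pi a_{h,r}/M^2$ throughout the right modules in lap $r$, and $v_h=0$ within $2M$ steps of $0$ and $T$. Using $\chi$ on the ramps and constants elsewhere, we extend $v_h$ to a smooth function whose $k$th derivative is $O(M^{-k-1})$ for each fixed $k\ge0$.

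\emph{The quantum motion.} The function $G(y)=\cos(\pi\chi(|y|)/2)$ is smooth, is supported in $[-1,1]$, and satisfies $\sum_{k\in\mathbb Z}G(y+k)^2=1$. For $0\le t\le T$, let
\begin{equation}
f_h(y,t)=\frac1{\sqrt M}\,G\Big(\frac{y-t}M\Big)\exp\Big(-i\int_0^yv_h\Big),\quad\Phi(t)=\frac1D\sum_{a,b,\tau}\prod_{h=1}^mf_h(\tau_h,t)\,|a,b,\tau\rangle.
\end{equation}
Each $f_h(\cdot,t)$ is a unit vector in $\ell^2(\mathbb Z)$, so $\Phi(t)$ is normalized. Moreover,
\begin{equation}
i\partial_tf_h=-i\partial_yf_h+v_hf_h,\quad\partial_y^{2\nu+1}f_h=O(M^{-2\nu-3/2}).
\end{equation}
On the $h$th factor, the hopping part of $H$ acts as $-i$ times the left-hand side of (\ref{difference}). It differs from $-i\partial_yf_h$ by a function that is supported on $O(M)$ integers and has $\ell^2$ norm $O(M^{-2\nu-1})$. By orthonormality and the triangle inequality, $\|(i\partial_t-H)\Phi(t)\|=O(mM^{-2\nu-1})$. Duhamel's formula gives
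\begin{equation}
\|e^{-iHT}\Phi(0)-\Phi(T)\|=O(mTM^{-2\nu-1}).
\end{equation}
Since $mT\le M^{O(1)}$ with an exponent depending only on $\gamma$, a large enough constant $\nu$ yields item 3 with $\phi=\Phi(0)$ and $\Xi=\Phi(T)$.

In both $\phi$ and $\Xi$, the particles are on the left of the cut, in a state independent of $a,b$. In $\phi$, the source cells are in $|+\rangle$ and all other cells are in $|0\rangle$, so the bond dimension is $1$. The only portions of the motion whose duration depends on the data are the forks, and there $v_h$ is constant. Thus (\ref{lap}) shows that the sinks in $\Xi$ are in the state
\begin{equation}
\frac1D\sum_{a,b}e^{-i\theta(a)}\exp\Big(-\frac{2\pi i}M\sum_{h=1}^m\sum_{r=1}^Na_{h,r}(b_{h,r}-b_{h,r-1})\Big)|a\rangle|b\rangle
\end{equation}
for some real function $\theta$ of $a$ alone. The map $b\mapsto(b_{h,r}-b_{h,r-1}\bmod M)_{h,r}$ is a bijection. Up to row phases and a permutation of columns, the coefficient matrix is therefore $D^{-1/2}$ times the unitary Fourier matrix of $\mathbb Z_M^{mN}$. This proves item 2.
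\end{proof}

We convert small Schmidt coefficients into entropy by an elementary estimate.

\begin{lemma} \label{entropy}
If a state $\psi$ is within distance $1/2$ of a vector $\xi$ whose Schmidt coefficients are at most $\sqrt\lambda$, then $S(\psi)\ge\frac7{16}\log\frac1{16\lambda}$.
\end{lemma}

\begin{proof}
Assume $\lambda\le1/16$, and let $k=\lfloor1/(16\lambda)\rfloor$. Let $W$ project onto the $k$ leading eigenvectors of the reduced density matrix of $\psi$. Then $\|W\psi\|\le\|W\xi\|+1/2\le\sqrt{k\lambda}+1/2\le3/4$. The other eigenvalues have total weight at least $7/16$, and none exceeds $1/(k+1)\le16\lambda$.
\end{proof}

Let $g=mT$. Our choice of parameters gives $\log g=\Theta(q)$ and
\begin{equation} \label{scaling}
g=\Theta(T^{2z_\gamma}),\quad\log D=\Theta(m\ell)=\Theta\big(\sqrt{g\log g}\big)=\Theta\big(T^{z_\gamma}\sqrt{\log T}\big).
\end{equation}
It suffices to show that $S(e^{-iHT}\psi_0)-\log D_0=\Omega(\log D)$ for some $\psi_0\in APX_\gamma$. Indeed, for a general large $t$, take the largest $q$ with $T\le t$ and replace $H$ by $(T/t)H$. Then $T=\Theta(t)$, and the rescaling only narrows the energy distribution.

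For $\gamma=\infty$, take $\psi_0=\phi$. It belongs to $EXT$ because $\|H\Pi\|=O(1)$, and Lemma \ref{entropy} with $\xi=\Xi$ completes the proof.

For finite $\gamma$, we have $g=\Theta(m^\gamma)$. Choose $B=\Theta(m)$ with $\|H\Pi\|\le B/2$, and let $\varepsilon\in(0,1)$ be a small constant. For each $y=1,2,4,\ldots$ not exceeding $B$, define
\begin{equation}
p_y(x)=\frac{\mathcal T_k\big(1+2(y^2-x^2)/B^2\big)}{\mathcal T_k(1+2y^2/B^2)},\quad k=\Big\lceil\frac By(\varepsilon y^\gamma+\log g)\Big\rceil,
\end{equation}
where $\mathcal T_k$ is the Chebyshev polynomial of degree $k$. Then $p_y(0)=1$ and $|p_y|\le1$ on $[-B,B]$. Since $\mathcal T_k(1+2u^2)=\cosh(2k\arsinh u)\ge e^{ku}/2$ for $0\le u\le1$, we also have $|p_y(x)|\le2e^{-\varepsilon y^\gamma}/g$ for $y\le|x|\le B$. The product $p=\prod_yp_y$ thus satisfies $p(0)=1$, $|p|\le1$ on $[-B,B]$, and
\begin{equation} \label{filter}
|p(x)|\le2e^{-\varepsilon(|x|/2)^\gamma}/g,\quad1\le|x|\le B.
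\end{equation}
For large $q$, its degree is $O(\varepsilon B^\gamma+B\log g)=O(\varepsilon g)$, with an implied constant independent of $\varepsilon$. By Lemma \ref{rank} and (\ref{scaling}), we can fix $\varepsilon$ so small that $\deg p\le g$ and, for every $E$, the operator $F=p(H-E)\Pi$ has bond dimension at most $D^{1/10}$.

Markov's inequality for polynomials gives $|p'|\le g^2/B$ on $[-B,B]$, so that $p(x)\ge1/2$ for $|x|\le B/(2g^2)$. Divide $[-B/2,B/2]$ into $g^2$ equal intervals. One of them carries spectral weight at least $g^{-2}$ of $\phi$, and we let $E$ be its center. Then $\|F\|\le1$ and $\|F\phi\|\ge1/(2g)$. The state $\psi_0=F\phi/\|F\phi\|$ has $D_0\le D^{1/10}$. By (\ref{filter}),
\begin{equation}
\|\psi_0-P(E,x)\psi_0\|\le4e^{-\varepsilon(x/2)^\gamma}
\end{equation}
for $x\ge1$, and this is trivially true for $x<1$. Hence $\psi_0\in APX_\gamma$.

Because $F$ commutes with $H$, the state $e^{-iHT}\psi_0$ is within $2/g$ of $\xi=F\Xi/\|F\phi\|$. If $\omega$ is any state of bond dimension $1$, then $F^\dagger\omega$ has norm at most $1$ and bond dimension at most $D^{1/10}$. Therefore,
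\begin{equation}
|\langle\omega,\xi\rangle|^2\le4g^2|\langle F^\dagger\omega,\Xi\rangle|^2\le4g^2D^{-9/10}\le D^{-4/5}.
\end{equation}
Lemma \ref{entropy} now gives $S(e^{-iHT}\psi_0)\ge\frac7{20}\log D-O(1)\ge\log D_0+\frac14\log D-O(1)$, as required.

\begin{remark}
Lemma \ref{rank} is optimal up to the constant in the exponent. For $m=1$, Eq. (\ref{taylor}) provides a polynomial in $H$ of degree $O(T)$ that maps $\phi$ to within $1/2$ of $\Xi$. Its bond dimension must be at least $3D/4=e^{\Omega(\sqrt{T\log T})}$.
\end{remark}

\section{Proof of Proposition \ref{fixed}}

We melt a domain wall in an $XX$ chain whose couplings decay away from the cut. For uniform couplings, the domain wall is known to have a Gaussian return probability \cite{VSDH16}, which suggests that this is the case $\gamma=2$.

Take a chain of $2n$ sites $1-n,\ldots,n$, with the cut between the sites $0$ and $1$. Each site has a charge qubit ($\uparrow$ or $\downarrow$) and a flavor qubit. Let $u_j$ exchange the sites $j,j+1$ if their charges are $\uparrow\downarrow$, and give zero otherwise. In addition, $u_0$ applies a controlled-$Z$ gate to the two flavors. Define
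\begin{equation}
H_\gamma=\sum_{j=1-n}^{n-1}w_jw_{j+1}(u_j+u_j^\dagger),\quad w_j=w_{1-j}=j^{-\beta/2}\ \ (j\ge1),\quad\beta=1-2/\gamma\in[0,1).
\end{equation}
In the state $\phi_0$, the charges are $\uparrow$ on the left and $\downarrow$ on the right, and all flavors are $|+\rangle$.

For a charge configuration with $n$ up charges, let $Q$ be the number of them on the right. Attach to it the following flavor state. For each $k\le Q$, the $k$th up charge from the right and the $k$th down charge from the left carry the maximally entangled state $\mathrm{CZ}|{+}{+}\rangle$, and all other flavors are $|+\rangle$. These states span an invariant subspace containing $\phi_0$, on which $H_\gamma$ acts as the $XX$ chain with hopping amplitudes $w_jw_{j+1}$. Measuring all charges leaves $Q$ ebits across the cut. Local measurements cannot increase the average entanglement entropy, so
\begin{equation} \label{charge}
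S(e^{-iH_\gamma t}\phi_0)\ge\langle Q\rangle_t\log2.
\end{equation}

\begin{lemma}
The state $\phi_0$ belongs to $APX_\gamma$ with $E=0$.
\end{lemma}

\begin{proof}
An inversion is a pair consisting of a down charge and an up charge to its right. There are none in $\phi_0$, and each hop changes their number by one. A configuration with $r$ bonds of type $\downarrow\uparrow$ has at least $r(r+1)/2$ inversions and at most $r+1$ bonds of type $\uparrow\downarrow$. Hence a configuration with at most $k$ inversions allows hops on only $O(\sqrt k)$ bonds. Their amplitudes sum to $O(k^{(1-\beta)/2})=O(k^{1/\gamma})$, and this row sum bounds the norm of $H_\gamma$ compressed to such configurations. Thus $\|H_\gamma^k\phi_0\|\le(Ck^{1/\gamma})^k$ for a constant $C$. Taking $k=\lfloor(x/(eC))^\gamma\rfloor$ gives $\|\phi_0-P(0,x)\phi_0\|\le x^{-k}\|H_\gamma^k\phi_0\|\le e^{-k}$.
\end{proof}

By the Jordan--Wigner transformation, $\langle Q\rangle_t=\sum_{j,k\ge1}|\langle j|e^{-iht}|1-k\rangle|^2$, where $h$ is the single-particle hopping matrix. On reflection-even and reflection-odd vectors, $h$ acts as $h_\pm=h_R\pm|1\rangle\langle1|$, where $h_R$ is its restriction to the right half. Let $\mu_\pm$ be the spectral measure of $|1\rangle$ for $h_\pm$. Eigenvectors $\varphi_+,\varphi_-$ of $h_+,h_-$ with eigenvalues $x,x'$ satisfy $(x-x')\langle\varphi_+|\varphi_-\rangle=2\langle\varphi_+|1\rangle\langle1|\varphi_-\rangle$. Evaluating the Frobenius norm in these two eigenbases,
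\begin{equation} \label{current}
\langle Q\rangle_t=\frac14\big\|e^{-ih_+t}-e^{-ih_-t}\big\|_F^2=4\iint\frac{\sin^2((x-x')t/2)}{(x-x')^2}\,d\mu_+(x)\,d\mu_-(x').
\end{equation}

\begin{lemma} \label{measure}
There is a constant $C$ such that, for $2\le L\le n$, every closed interval $I\subseteq[-L^{-\beta},L^{-\beta}]$ of length $CL^{-1-\beta}$ satisfies $\mu_\pm(I)=\Omega(L^{-1-\beta})$.
\end{lemma}

\begin{proof}
Let $p_1=1,p_2(x),\ldots,p_L(x)$ solve the eigenvalue recursion of $h_\pm$ at an energy $|x|\le L^{-\beta}$. The numbers $y_j=w_jp_j$, supplemented with $y_0=\pm1$, obey $y_{j+1}+y_{j-1}=e_jy_j$ with $e_j=xj^\beta$. For $j\le L$, the sequence $e_j$ is monotone, of one sign, and bounded by $1$ in absolute value. The quantity $A_j=y_{j-1}^2+y_j^2-e_jy_{j-1}y_j$ is also equal to $y_j^2+y_{j+1}^2-e_jy_jy_{j+1}$. Hence
\begin{equation}
|A_{j+1}-A_j|=|e_{j+1}-e_j|\,|y_jy_{j+1}|\le|e_{j+1}-e_j|\min\{A_j,A_{j+1}\}.
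\end{equation}
The total variation of $\log A_j$ is thus at most $1$. It follows that $y_{j-1}^2+y_j^2=\Theta(1)$ for $1\le j\le L$, and that $\sum_{j\le L}p_j(x)^2=O(L^{1+\beta})$.

Let $h^{(L)}$ be the upper left $L\times L$ block of $h_\pm$, with eigenvalues $x_1<\cdots<x_L$. The vector $\zeta_j=(1-j/L)p_j(x)$ has squared norm $\Omega(L^{1+\beta})$. By the recursion, the $j$th entry of $(h^{(L)}-x)\zeta$ is $w_j(y_{j-1}-y_{j+1})/L$, with $y_0$ and $y_{L+1}$ replaced by zero. The squared norm of this vector is $O(L^{-1-\beta})$. So every $x\in[-L^{-\beta},L^{-\beta}]$ is within $O(L^{-1-\beta})$ of an eigenvalue. For large enough $C$, the interval $I$ then contains three consecutive eigenvalues $x_{k-1},x_k,x_{k+1}$. The Chebyshev--Markov--Stieltjes inequalities (\cite{Sze75}, Theorem 3.41.1) bound the spectral measure of a Jacobi matrix from below by the weights of its Gauss quadrature:
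\begin{equation}
\mu_\pm([x_{k-1},x_{k+1}])\ge\Big(\sum_{j\le L}p_j(x_k)^2\Big)^{-1}=\Omega(L^{-1-\beta}).\qedhere
\end{equation}
\end{proof}

Take $L=\lceil(Ct)^{1/(1+\beta)}\rceil$, and note that $1/(1+\beta)=z_\gamma$. Under the assumptions of the proposition, $L\le n$, and $[-L^{-\beta},L^{-\beta}]$ contains $\Omega(L)$ disjoint intervals $I$ as in Lemma \ref{measure}. Each has length at most $1/t$ and measure $\mu_\pm(I)=\Omega(1/t)$. The integrand in (\ref{current}) is nonnegative, and is $\Omega(t^2)$ on $I\times I$. Each interval therefore contributes $\Omega(1)$, so that $\langle Q\rangle_t=\Omega(L)=\Omega(t^{z_\gamma})$. Together with (\ref{charge}), this proves the proposition.

\end{document}
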